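# The hyperbolic step of a parabolic map: a short proof and a complete criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contreras, Cruz-Zamorano and Rodríguez-Piazza determined the hyperbolic step of a parabolic self-map of the half-plane from its Herglotz data in three situations, using three separate arguments. We give one short, elementary proof of all three theorems. It rests on the observation that the loss in the Schwarz–Pick inequality along an orbit is comparable to the squared $L^2$ distance between consecutive Cauchy kernels. In a final section, not needed for that proof, the same method settles all remaining cases.

## 1. Introduction

Let $\mathbb H$ be the upper half-plane. The parabolic self-maps of $\mathbb H$ with Denjoy–Wolff point $\infty$ are the maps
$$
f(z)=z+q(z),\qquad q(z)=\beta+\int_{\mathbb R}\frac{1+tz}{t-z}\,d\mu(t),
$$
where $\beta\in\mathbb R$, $\mu$ is a finite positive measure, and $(\beta,\mu)\neq(0,0)$. For such a map, every orbit $z_n=x_n+iy_n=f^n(z_0)$ tends to $\infty$, and $q(z)/z\to0$ as $z\to\infty$ non-tangentially.

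By the Schwarz–Pick lemma, the pseudo-hyperbolic distances
$$
\rho_n=\left|\frac{z_{n+1}-z_n}{z_{n+1}-\bar z_n}\right|
$$
are non-increasing. The map has *zero step* if $\rho_n\to0$, and *positive step* otherwise. This does not depend on $z_0$ [2, Corollary 4.6.9]. We use no other facts from iteration theory.

Whenever $\int t\,d\mu$ exists in $[-\infty,\infty]$, put
$$
c=\beta-\int_{\mathbb R} t\,d\mu(t).
$$

### Known results

The following statement collects the three main theorems of [4].

**Theorem A** (Contreras, Cruz-Zamorano and Rodríguez-Piazza [4, Theorems 1.4–1.6]).

1. *Suppose $\int|t|\,d\mu<\infty$.*
   - *If $c=0$, then $f$ has zero step.*
   - *If $c>0$, then $f$ has positive step if and only if $\int_{(0,\infty)}t^2\,d\mu<\infty$.*
   - *If $c<0$, then $f$ has positive step if and only if $\int_{(-\infty,0)}t^2\,d\mu<\infty$.*
2. *Suppose $\mu$ is symmetric. Then $f$ has positive step if and only if $\beta\ne0$ and $\int t^2\,d\mu<\infty$.*
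3. *Suppose $\int_{(-\infty,0)}|t|\,d\mu=\infty$ and $\int_{(0,\infty)}t^2\,d\mu<\infty$. Then $f$ has positive step for every $\beta$.*

*Moreover, in cases 1 and 2, for any $z_0$, the map has zero step if and only if $y_n\to\infty$.*

Theorem A extends results of Aaronson [1, §6.4]. The proof in [4] uses Pommerenke's asymptotics for orbits [8] and the work of Contreras, Díaz-Madrigal and Pommerenke on second angular derivatives [5]. It then needs a case analysis for part 1, four lemmas on the growth of orbits for part 2, and a comparison with the boundary orbit of an auxiliary map for part 3.

Cruz-Zamorano [6] later used part 1 to characterize the maps for which $y_n$ is bounded. Ivrii [7] treats inner functions with $\int t^2\,d\mu<\infty$. I know of no other proof of Theorem A, and of no criterion in terms of $(\beta,\mu)$ that covers every $\mu$.

### What is new

Sections 2–5 prove all of Theorem A from one two-sided estimate, Lemma 1. Its upper half gives a sufficient condition for positive step, and its lower half gives a necessary one. The other tools are the Cauchy–Schwarz inequality, Fatou's lemma and dominated convergence. No result of [4], [5] or [8] is used.

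The necessary condition involves the truncated first moment
$$
V(r)=1+\int_{\mathbb R}\min(|t|,r)\,d\mu(t).
$$
Section 6 shows that this condition is also sufficient, which gives a new theorem.

**Theorem B.** *Suppose $\int|t|\,d\mu=\infty$. Then, for any $\beta$, the map $f$ has positive step if and only if*
$$
\int_{(0,\infty)}\frac{t^2}{V(t)^2}\,d\mu(t)<\infty
\qquad\text{or}\qquad
\int_{(-\infty,0)}\frac{t^2}{V(|t|)^2}\,d\mu(t)<\infty .
$$

Theorem B and part 1 of Theorem A together determine the step of every parabolic map from $(\beta,\mu)$. This solves the general problem discussed in the introduction of [4].

**Sources of ideas.** Writing the Pick kernel as a Gram matrix is classical. Summing losses of hyperbolic length along an orbit is in the spirit of [3]. The invariant quadrant in Proposition 3, and the covering of a half-line by the steps of an orbit in Proposition 5, are adapted from [4]. The last step of Lemma 4 is Pommerenke's remark [8] that positive step forces tangential convergence.

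## 2. The loss in the Schwarz–Pick inequality

Put $d\nu=(1+t^2)\,d\mu$ and $k_z(t)=1/(t-z)$. Norms of functions are taken in $L^2(\nu)$. Since
$$
\frac{1+tz}{t-z}=\frac{1+t^2}{t-z}-t, \tag{1}
$$
we have, for all non-real $z$ and $w$,
$$
q(z)-q(w)=(z-w)\int k_zk_w\,d\nu,\qquad \operatorname{Im}q(z)=\|k_z\|^2\operatorname{Im}z. \tag{2}
$$
In particular $q$ has no zeros in $\mathbb H$.

Along an orbit, write
$$
q_n=q(z_n)=z_{n+1}-z_n,\qquad k_n=k_{z_n},\qquad E_n=\|k_n\|^2,
$$
so that $y_{n+1}=(1+E_n)y_n$. Since $\rho_n=|q_n|/|q_n+2iy_n|$ and $\operatorname{Im}q_n\ge0$,
$$
2\rho_n\le\frac{|q_n|}{y_n}\le\frac{2\rho_n}{1-\rho_n}. \tag{3}
$$

The constants implied by $\lesssim$ and $\asymp$ may depend on $f$ and $z_0$, but not on $n$ or $t$. By (3), we always have $|q_n|\lesssim y_n$, and hence $E_n\lesssim1$. The step is positive exactly when $|q_n|\asymp y_n$.

The *reflection* $z\mapsto-\overline{f(-\bar z)}$ has the same step as $f$. Its data are $-\beta$ and the image of $\mu$ under $t\mapsto-t$.

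**Lemma 1.** *Along every orbit,*
$$
\|k_{n+1}-k_n\|^2\ \lesssim\ \rho_n^2-\rho_{n+1}^2\ \le\ \|k_{n+1}-k_n\|^2 .
$$
*In particular, $\sum_n\|k_{n+1}-k_n\|^2<\infty$.*

*Proof.* Let $v_n=(1,k_n)\in\mathbb C\oplus L^2(\nu)$. By (2),
$$
z_{m+1}-\bar z_{n+1}=(z_m-\bar z_n)\langle v_m,v_n\rangle .
$$
Since $1-\rho_n^2=4y_ny_{n+1}/|z_{n+1}-\bar z_n|^2$, it follows that
$$
\frac{1-\rho_n^2}{1-\rho_{n+1}^2}=\frac{|\langle v_{n+1},v_n\rangle|^2}{\|v_n\|^2\|v_{n+1}\|^2}.
$$
Equivalently,
$$
\rho_n^2-\rho_{n+1}^2=\frac{(1-\rho_{n+1}^2)\,G}{(1+E_n)(1+E_{n+1})},
$$
where $G$ is the Gram determinant of $v_n$ and $v_{n+1}$.

This determinant is unchanged when $v_{n+1}$ is replaced by $v_{n+1}-v_n=(0,h)$, where $h=k_{n+1}-k_n$. So $G=(1+E_n)\|h\|^2-|\langle k_n,h\rangle|^2$, and Cauchy–Schwarz gives
$$
\|h\|^2\le G\le(1+E_n)\|h\|^2 .
$$
Both inequalities follow, because $E_n\lesssim1$ and $\rho_{n+1}\le\rho_0<1$. ∎

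## 3. A sufficient condition

For $Q\subset\mathbb H$, put
$$
D(Q)=\int_{\mathbb R}\frac{d\nu(t)}{\operatorname{dist}(t,Q)^2}.
$$

**Lemma 2.** *If $x_0\le\dots\le x_n$ and the polygonal path $\Gamma$ through $z_0,\dots,z_n$ lies in $Q$, then $\rho_n^2\ge\rho_0^2-32D(Q)$.*

*Proof.* Both coordinates are non-decreasing along $\Gamma$. We may therefore parametrize $\Gamma$ by $s=x+y$, with $|dz|\le ds$. Fix $t$ and let $d=\operatorname{dist}(t,Q)$. On $\Gamma$ we have $|t-z|\ge d$ and $|t-z|\ge|s-t|/\sqrt2$. Hence
$$
\sum_{j<n}|k_{j+1}(t)-k_j(t)|\le\int_\Gamma\frac{|dz|}{|t-z|^2}\le\int_{\mathbb R}\frac{ds}{\max\{d^2,(s-t)^2/2\}}=\frac{4\sqrt2}{d}.
$$
Squaring and integrating gives $\sum_{j<n}\|k_{j+1}-k_j\|^2\le32D(Q)$. Now sum the upper bound of Lemma 1. ∎

**Proposition 3.** *If $\nu((0,\infty))<\infty$ and $0<c\le\infty$, then $f$ has positive step.*

*Proof.* For $a\ge0$, let $Q_a=\{x+iy:x\ge a,\ y\ge1\}$. For $z\in Q_0$,
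$$
|t-z|\ge1\quad(t>0),\qquad |t-z|\ge\sqrt{1+t^2}\quad(t\le0).
$$
By dominated convergence, $D(Q_a)\to0$ as $a\to\infty$.

The same bounds show that the real part of the kernel (1) is at least $-(1+t+t^2)$ for $t>0$, and at least $-1$ for $t\le0$. This minorant is $\mu$-integrable, and the kernel tends to $-t$ as $z\to\infty$. By Fatou's lemma, $\liminf\operatorname{Re}q(z)\ge c$ as $z\to\infty$ in $Q_0$.

Fix $\delta\in(0,c)$. Choose $a$ so large that
$$
\operatorname{Re}q\ge\delta\ \text{ on }Q_a,\qquad 32D(Q_a)<\Big(\frac{\delta}{2+\delta}\Big)^2 .
$$
The orbit of $z_0=a+i$ then moves to the right and stays in the convex set $Q_a$. By (3), $\rho_0\ge\delta/(2+\delta)$. Lemma 2 gives $\inf_n\rho_n>0$. ∎

## 4. A necessary condition

The function $V$ is non-decreasing, and $V(r)/r$ decreases to $0$. In particular, $V(\lambda r)\le\lambda V(r)$ for $\lambda\ge1$. Also, $V$ is bounded if and only if $\int|t|\,d\mu<\infty$.

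**Lemma 4.** *If $f$ has positive step, then $y_n\lesssim V(|z_n|)$.*

*Proof.* Put $r_n=|z_n|$, $V_n=V(r_n)$ and $w=ir_n$. Since
$$
\left|\frac{1+tw}{t-w}\right|\le\frac1{r_n}+\min(|t|,r_n)
$$
and $r_n\ge y_0$, we have $r_n\|k_w\|^2=\operatorname{Im}q(w)\le|q(w)|\lesssim V_n$. By (2) and Cauchy–Schwarz,
$$
|q_n-q(w)|^2\le4r_n^2E_n\|k_w\|^2\lesssim r_nE_nV_n .
$$
As $|q_n|\asymp y_n$, there is a constant $A$ such that, for all $n$,
$$
y_n^2\le AV_n(V_n+r_nE_n),\qquad |q_n|\le Ay_n .
$$

Choose $K>0$ with $K/A-1/K\ge A$, and suppose that $y_n\ge KV_n$ for some $n$. Then
$$
r_nE_n\ge\frac{y_n^2}{AV_n}-V_n\ge\Big(\frac KA-\frac1K\Big)y_n\ge|q_n| .
$$
Thus $r_{n+1}\le(1+E_n)r_n$, and so $V_{n+1}\le(1+E_n)V_n$. Since $y_{n+1}=(1+E_n)y_n$, we obtain
$$
y_{n+1}\ge KV_{n+1},\qquad \frac{y_{n+1}}{r_{n+1}}\ge\frac{y_n}{r_n}.
$$
By induction, $y_m/r_m\ge y_n/r_n$ for all $m\ge n$. So $z_m\to\infty$ non-tangentially, and therefore $q_m/z_m\to0$. This contradicts $|q_m|\asymp y_m\asymp r_m$. ∎

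**Proposition 5.** *Suppose $f$ has positive step. After a reflection if necessary,*
$$
\int_{(0,\infty)}\frac{d\nu(t)}{V(t)^2}<\infty . \tag{4}
$$
*If also $\int|t|\,d\mu<\infty$, then, after the same reflection, $\nu((0,\infty))<\infty$ and $c>0$.*

*Proof.* By Lemma 4, $|q_n|\asymp y_n=o(|z_n|)$. Hence $|x_n|\sim|z_n|\to\infty$ and $x_{n+1}/x_n\to1$. After a reflection we may assume $x_n\to+\infty$.

For large $t$, let $n$ be the last index with $x_n\le t$. Then $t<x_{n+1}$, so both $|t-z_n|$ and $|t-z_{n+1}|$ are at most $|q_n|+y_{n+1}\lesssim y_n$. Also $n$ is large, so $|z_n|\le2x_n\le2t$. By Lemma 4,
$$
|k_{n+1}(t)-k_n(t)|=\frac{|q_n|}{|t-z_n|\,|t-z_{n+1}|}\gtrsim\frac1{y_n}\gtrsim\frac1{V(t)} .
$$
Thus $V(t)^{-2}\lesssim\sum_j|k_{j+1}(t)-k_j(t)|^2$ for all large $t$. The right side is $\nu$-integrable by Lemma 1, which proves (4).

Now let $\int|t|\,d\mu<\infty$. Then $V$ is bounded, so (4) says that $\nu((0,\infty))<\infty$. Once $x_n\ge0$, we have $|k_n(t)|\le1/y_0$ for $t>0$ and $|k_n(t)|\le1/|t-iy_0|$ for $t\le0$. This majorant is $\nu$-integrable, so by (1),
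$$
q_n=c+\int k_n\,d\nu\longrightarrow c .
$$
Here $c\neq0$ because $|q_n|\gtrsim y_0$, and $c\ge0$ because $x_n\to+\infty$. ∎

## 5. Proof of Theorem A

**Part 1.** Apply Propositions 3 and 5, together with reflection. They show that $f$ has positive step exactly when either $c>0$ and $\nu((0,\infty))<\infty$, or $c<0$ and $\nu((-\infty,0))<\infty$.

**Part 3.** This is Proposition 3 with $c=+\infty$.

**Part 2.** Since $V(r)$ and $r/V(r)$ are both non-decreasing,
$$
\frac{\min(t,r)}{V(r)}\le\frac{t}{V(t)}\qquad(t,r>0). \tag{5}
$$
Under (4), the right side is square-integrable, hence integrable, with respect to $\mu$ on $(0,\infty)$. So for any $\mu$, dominated convergence shows:
$$
\text{if (4) holds and $V$ is unbounded, then}\quad\int_{(0,\infty)}\min(t,r)\,d\mu(t)=o(V(r))\quad(r\to\infty). \tag{6}
$$
For symmetric $\mu$, the integral in (6) equals $(V(r)-1)/2$. By Proposition 5, positive step therefore forces $V$ to be bounded, that is, $\int|t|\,d\mu<\infty$. Part 2 now follows from part 1 with $c=\beta$.

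**The final assertion.** In cases 1 and 2, positive step implies that $V$ is bounded. Then $y_n$ is bounded by Lemma 4.

Conversely, suppose that the non-decreasing sequence $y_n=y_0\prod_{j<n}(1+E_j)$ is bounded. Then $\sum E_n<\infty$. By (2),
$$
\left|\frac{q_{n+1}}{q_n}-1\right|=\left|\int k_nk_{n+1}\,d\nu\right|\le\frac{E_n+E_{n+1}}2 .
$$
So the product $\prod q_{n+1}/q_n$ converges absolutely, and none of its factors vanishes. Thus $q_n$ has a non-zero limit. Hence $|q_n|\asymp y_n$, and the step is positive.

This completes the proof of Theorem A. ∎

## 6. The remaining cases: proof of Theorem B

Since $V\ge1$ and $\mu$ is finite, the first condition in Theorem B is equivalent to (4). Necessity is therefore Proposition 5.

For sufficiency, we may assume by reflection that (4) holds, with $V$ unbounded. We follow the proof of Proposition 3, replacing the quadrant by
$$
R_a=\{x+iy:\ x\ge a,\ V(x)/30\le y\le x\},\qquad a\ge1 .
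$$

**Step 1: $D(R_a)\to0$ as $a\to\infty$.** Let $z=x+iy\in R_1$ and $L=30+\mu(\mathbb R)$. For $t>0$,
$$
V(t)\le V(x)+\mu(\mathbb R)\,|t-x|\le L\,|t-z| . \tag{7}
$$
For $t\le0$ we have $|t-z|\ge1+|t|$. The claim follows from (4) and dominated convergence.

**Step 2: for all large $a$,**
$$
\frac{V(x)}3\le\operatorname{Re}q(z)\le|q(z)|\le2V(x)\le \frac x5\qquad(z\in R_a). \tag{8}
$$
On $R_1$ we have $y\ge1/30$, so
$$
q(z)=O(1)+\int\frac{tz}{t-z}\,d\mu(t).
$$

First take $t>0$. We use $|z|\le\sqrt2\,x$ and $\max(t,x)\le t+|t-z|$, together with (5) and (7):
$$
\frac1{V(x)}\left|\frac{tz}{t-z}\right|
\le\sqrt2\,\frac{\min(t,x)}{V(x)}\cdot\frac{\max(t,x)}{|t-z|}
\le\sqrt2\,\frac t{V(t)}\Big(1+\frac{Lt}{V(t)}\Big).
$$
The right side is $\mu$-integrable on $(0,\infty)$ by (4). For fixed $t$, the left side tends to $0$ as $z\to\infty$ in $R_1$. So the positive half-line contributes $o(V(x))$ to $q(z)$.

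Now take $t<0$ and put $m=\min(|t|,x)$. Since $0<\arg z\le\pi/4$, the number
$$
\frac{tz}{t-z}=\Big(\frac1z+\frac1{|t|}\Big)^{-1}
$$
has argument in $[0,\pi/4]$ and modulus in $[m/2,\sqrt2\,m]$. Its real part is therefore at least $m/(2\sqrt2)$. By (6), $\int_{(-\infty,0)}m\,d\mu\sim V(x)$. Since $2\sqrt2<3$, $\sqrt2<2$ and $V(x)=o(x)$, we obtain (8).

**Step 3: an orbit with positive step.** Fix $a$ such that (8) holds and $32D(R_a)<7^{-2}-8^{-2}$. Start at $z_0=a+iV(a)\in R_a$.

By (8), $1/3\le|q_0|/y_0\le2$. So (3) gives $\rho_0\ge1/7$, while
$$
\rho_0^2\le\frac{|q_0|^2}{|q_0|^2+4y_0^2}\le\frac12 .
$$

Suppose inductively that $x_0\le\dots\le x_n$ and that the polygonal path through $z_0,\dots,z_n$ lies in $R_a$. By Lemma 2, $\rho_n\ge1/8$, and also $\rho_n\le\rho_0\le1/\sqrt2$. Then (3) gives $y_n/4\le|q_n|\le5y_n$, and (8) gives
$$
V(x_n)/15\le y_n\le8V(x_n).
$$
By (8) again, every point $x+iy$ of the segment $[z_n,z_{n+1}]$ satisfies $x_n\le x\le2x_n$ and
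$$
\frac{V(x)}{30}\le\frac{V(x_n)}{15}\le y_n\le y\le10V(x_n)\le x_n\le x .
$$
So this segment lies in $R_a$, and the induction continues. Hence $\rho_n\ge1/8$ for all $n$, and $f$ has positive step. ∎

**Example.** Let $f(z)=z+z^\alpha+i$ with $0<\alpha<1$. Then $\nu$ has density
$$
\pi^{-1}\big(1+\sin(\pi\alpha)\,|t|^\alpha\,\mathbf 1_{\{t<0\}}\big),
$$
so no part of Theorem A applies. Here $V(r)\asymp r^\alpha$ for $r\ge1$. The two integrals in Theorem B behave like $\int_1^\infty t^{-2\alpha}\,dt$ and $\int_1^\infty t^{-\alpha}\,dt$. Thus $f$ has positive step if and only if $\alpha>1/2$.
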